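\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\score}{\mathsf{score}}
\newcommand{\poly}{\mathsf{poly}}

\title{Approximate Euclidean $k$NN-Realization\\ for Every Graph and Every $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an $n$-vertex directed graph $G$ in which all out-degrees equal $k$. A placement of the vertices in $\R^d$ \emph{preserves} an edge $(u,v)$ if $v$ is among the $k$ nearest neighbors of $u$. Let $\alpha$ be the largest fraction of the edges that one placement can preserve. For $\alpha=1$ and constant $k$ and $d$, Schibler, Suri and Xue [SoCG 2025] showed how to preserve a $1-\varepsilon$ fraction in polynomial time. We remove both the assumption on $\alpha$ and the assumption on $k$. For every fixed $d$ we prove the following.
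\begin{itemize}
\item A placement preserving an $\frac{\alpha}{2-\alpha}-\varepsilon$ fraction of the edges can be found in randomized time $2^{\poly(1/\varepsilon)}kn$, which is linear in the size of $G$, and in deterministic time $2^{\poly(1/\varepsilon)}k^4n$.
\item This guarantee is at least $\alpha/2-\varepsilon$, and the constant $1/2$ is optimal unless $\mathrm{P}=\mathrm{NP}$.
\item If $d=1$ and $\alpha=1$, an exact realization can be found with $O(\min\{k^{1.38}n,n^2\})$ arithmetic operations. The previous bound was $O(n^{2.5}\poly(\log n))$.
\end{itemize}
\end{abstract}

\section{Introduction}

Joining each point of a finite set in $\R^d$ to the $k$ points nearest to it produces a directed graph, the \emph{$k$NN-graph} of the set. The \emph{$k$NN-realization} problem goes in the opposite direction: it starts from a directed graph $G$ with out-degrees $k$ and asks for points whose $k$NN-graph is $G$. Eades and Whitesides~\cite{EW} showed that this is NP-hard even for $k=1$ in the plane, so one looks for points that reproduce as many edges of $G$ as possible. This paper addresses two questions. Can that be done efficiently when $k$ is large? And what can be done when $G$ has no exact realization, for instance because some of its edges are noise?

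The closest earlier work is by Schibler, Suri and Xue~\cite{SSX}. For any constant $a>0$, their algorithm runs in time $f(k,d,\varepsilon)\,n^{1+a}$ and either preserves a $1-\varepsilon$ fraction of the edges or reports that $G$ is not realizable in $\R^d$. It cuts $G$ recursively into small components and solves each component by exhaustive search. The components must be allowed $\Omega(k)$ vertices, so the bound $f$ is at least exponential in $k$. Moreover, a single wrong edge entitles the algorithm to return no embedding at all. On the line, the same authors decide realizability in $O(kn)$ time and obtain coordinates by linear programming in $O(n^{2.5}\poly(\log n))$ time. We know of no later improvement of either result.

Recovering points from a $k$NN-graph has also been studied in machine learning, with an emphasis on statistical consistency and practical methods~\cite{TL,CW}. Other work bounds the dimension needed to preserve neighborhoods or distance comparisons~\cite{CI,SBV,ACL}. Additive approximation schemes are known for some embedding problems with dense input, such as complete systems of triplet constraints on the line~\cite{Fan} and fitting a full matrix of distances~\cite{ABH}. An additive error of $\varepsilon n^2$ is of no use here when $k=o(n)$, because $G$ has only $kn$ edges.

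Our algorithm combines several known tools. As in~\cite{SSX}, the separator theorem of Miller et al.~\cite{MTTV} shows that a good solution breaks into small parts. We use this fact only in the analysis, since the input graph itself may have no small cuts. We pack small embedded subgraphs fractionally, in the spirit of the relaxations for graph partitioning in~\cite{Bansal,Lovasz}, and round the packing as Kleinberg and Tardos~\cite{KT} do. Subgraphs on $O(k)$ vertices are dense instances, which we treat by weak regularity~\cite{FK,FLZ}. The step that connects these tools is a local search procedure that finds profitable subgraphs in time independent of $n$. The hardness proof builds on Feige's construction for maximum coverage~\cite{Feige,FLT}.

\subsection{Main results}

Let $\opt_d(G)$ be the largest fraction of the edges of $G$ preserved by a map into $\R^d$. The dimension $d\ge1$ is fixed throughout. Hidden constants, including the degree of $\poly(\cdot)$, may depend on $d$ but never on $k$.

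\begin{enumerate}
\item For every $k$ and every $G$, we compute a map that preserves at least an $\frac{\alpha}{2-\alpha}-\varepsilon$ fraction of the edges, where $\alpha=\opt_d(G)$. The time is $2^{\poly(1/\varepsilon)}kn$ with randomization and $2^{\poly(1/\varepsilon)}k^4n$ without (Theorem~\ref{thm-main}). For realizable graphs this is an efficient approximation scheme on the whole range $1\le k<n$. If $\alpha=1-\delta$, the guarantee is at least $1-2\delta-\varepsilon$.

\item No such scheme exists for arbitrary graphs unless $\mathrm P=\mathrm{NP}$. For every $\gamma>0$ there are constants $k$ and $\alpha>0$ for which it is NP-hard to tell $\opt_d(G)\ge\alpha$ from $\opt_d(G)\le(\frac12+\gamma)\alpha$ (Theorem~\ref{thm-hard}). Hence $c=\frac12$ is the largest constant for which $c\cdot\opt_d(G)-\varepsilon$ is attainable in polynomial time for every fixed $\varepsilon>0$.

\item On the line, an exact realization is the solution of one sparse banded linear system. It can be computed with $O(\min\{k^{\omega-1}n,n^2\})$ arithmetic operations, where $\omega<2.38$ is an exponent for matrix multiplication. Its coordinates have $O(n)$ bits, which is optimal for $2\le k\le n/2$ (Theorem~\ref{thm-line}).
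\end{enumerate}

\subsection{Basic definitions}

Graphs are directed and have no loops or repeated edges. Following~\cite{SSX}, we call $G=(V,E)$ \emph{$k$-regular} if all out-degrees equal $k$, and write $\out[v]$ for $v$ together with its out-neighbors. We put $n=|V|$ and $x_+=\max\{x,0\}$.

A \emph{piece} is a pair $(S,\psi)$ with $S\subseteq V$ and $\psi:S\to\R^d$. It \emph{preserves} an edge $(u,v)$ if $u,v\in S$ and
\[
\bigl|\{w\in S\setminus\{u\}:\ \|\psi(u)-\psi(w)\|\le\|\psi(u)-\psi(v)\|\}\bigr|\le k .
\]
A map $\phi:V\to\R^d$ that preserves at least $ckn$ edges is a \emph{$c$-approximate $k$NN-realization}; this is the definition of~\cite{SSX}. Thus $G$ is $k$NN-realizable in $\R^d$ exactly when $\opt_d(G)=1$.

Three facts follow directly from the definition, and we use them freely.
\begin{itemize}
\item Restricting a piece to a subset keeps all preserved edges inside that subset.
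\item Vertex-disjoint pieces, translated far apart, form one piece that keeps all their preserved edges.
\item A small enough perturbation keeps all preserved edges. So we may assume that a piece is \emph{generic}, meaning that its pairwise distances are positive and distinct.
\end{itemize}
In a generic piece, let $B_u$ be the smallest closed ball centered at $\psi(u)$ that contains $\min\{k+1,|S|\}$ points of $\psi(S)$. An edge $(u,v)$ inside $S$ is preserved if and only if $\psi(v)\in B_u$.

\section{Approximate $k$NN-realization in $\R^d$}

The algorithm maintains a collection of overlapping pieces and charges a price for each vertex that is used often. It repeatedly adds a piece that preserves more edges than its vertices cost. Section~\ref{sec-split} shows that pieces on $O_\varepsilon(k)$ vertices suffice. Section~\ref{sec-dense} finds a nearly best piece within a given vertex set of that size, and Section~\ref{sec-windows} shows which sets to search. Section~\ref{sec-pack} builds the collection and extracts one embedding from it.

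\subsection{Splitting an optimal embedding}\label{sec-split}

A family of balls has \emph{ply} at most $p$ if no point lies in more than $p$ of them.

\begin{theorem}[\cite{MTTV}]\label{thm-sep}
Let $d\ge2$. For any $m$ balls in $\R^d$ of ply at most $p$, some sphere meets $O(p^{1/d}m^{1-1/d})$ of the balls and has at most $\frac{d+1}{d+2}m$ of the remaining balls on each side.
\end{theorem}

We need the following standard consequence, with its dependence on $k$ made explicit.

\begin{lemma}\label{lem-split}
There is an integer $\tau=O(1)$, and for each $\lambda\in(0,\frac12]$ an integer $M=\poly(1/\lambda)$, such that the following hold for every $k$-regular graph and every $\phi:V\to\R^d$.
\begin{enumerate}
\item Each vertex is the head of at most $\tau k$ preserved edges.
\item There is a partition of $V$ into parts of size at most $Mk$ such that at most $\lambda kn$ preserved edges join different parts.
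\end{enumerate}
\end{lemma}
\begin{proof}
Assume that $\phi$ is generic, and if $d=1$ regard the line as a subset of the plane. Given a point $x$, cover space by $O(1)$ cones with apex $x$ and angular diameter at most $60^\circ$. Consider the balls that contain $x$ and have their centers in one cone, and let $B_u$ be one whose center is farthest from $x$. All these centers are within distance $\|\phi(u)-x\|$ of $\phi(u)$, so they lie in $B_u$. There are therefore at most $k+1$ of them. Hence the ply is at most $\tau k$ for a constant $\tau$, which gives the first claim.

Apply Theorem~\ref{thm-sep} recursively until each subfamily has at most $Mk$ balls. These subfamilies are parts, and each ball met by a separating sphere becomes a singleton part. The two balls of a preserved edge intersect, so a preserved edge between different parts is incident to one of these singletons.

In a call on $m>Mk$ balls, charge the new singletons equally to the $m$ balls. Each ball receives $O((k/m)^{1/d})$. The sizes of the calls that contain a given ball decrease geometrically, so its total charge is $O(M^{-1/d})$. Each of the $O(nM^{-1/d})$ singletons is incident to at most $(\tau+1)k$ preserved edges. A suitable $M=\poly(1/\lambda)$ now gives the second claim.
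\end{proof}

For the rest of Section~2, let $\alpha=\opt_d(G)$ and $\lambda=1/\lceil17/\varepsilon\rceil$. Take $M$ from Lemma~\ref{lem-split}, and put $D=1+\tau/\lambda$. The algorithm first deletes every edge whose head has in-degree greater than $\tau k/\lambda$. In the remaining graph $G'$, each vertex is incident to at most $Dk$ edges. The \emph{value} $\val(S,\psi)$ of a piece is the number of edges of $G'$ that it preserves.

For the analysis, fix an optimal map $\phi^*$ and its partition from Lemma~\ref{lem-split}. Let $H$ be the set of edges of $G'$ that are preserved by $\phi^*$ and lie inside a part. The deleted edges have at most $\lambda n/\tau$ distinct heads, so $\phi^*$ preserves at most $\lambda kn$ of them. Therefore
\begin{equation}\label{eq-H}
|H|\ge(\alpha-2\lambda)kn .
\end{equation}

\subsection{Embedding a small vertex set}\label{sec-dense}

Given \emph{prices} $\pi(v)\ge0$, write $\pi(S)=\sum_{v\in S}\pi(v)$. The \emph{profit} of a piece is $\val(S,\psi)-\pi(S)$. We use three published results.
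\begin{enumerate}
\item[(a)] \cite{Haussler} Let $\delta\le\frac12$. A family of subsets of an $m$-element set with VC-dimension at most $h$, and with all pairwise symmetric differences larger than $\delta m$, has $(1/\delta)^{O(h)}$ members.
\item[(b)] \cite[Theorem 2.1]{FLZ} Given $A\in[-1,1]^{m\times m}$ and $\theta\in(0,\frac12]$, a deterministic algorithm finds in $\poly(1/\theta)m^2$ time sets $U_i,U_i'\subseteq[m]$ and numbers $c_i\in[-1,1]$, for $i\le r=O(\theta^{-16})$, such that $A-\sum_i c_i\mathbf 1_{U_i}\mathbf 1_{U_i'}^{T}$ has spectral norm at most $\theta m$.
\item[(c)] \cite{BPR} Given $\poly(s)$ strict quadratic inequalities in $O(s)$ variables with bounded integer coefficients, one can find a rational solution, or decide that there is no real solution, in $2^{\poly(s)}$ time.
\end{enumerate}

\begin{lemma}\label{lem-dense}
Given the subgraph of $G'$ induced by a set $W$ of $m$ vertices, prices on $W$, and $\eta\in(0,\frac12]$, one can find a piece inside $W$ whose profit is within $7\eta m^2$ of the best piece inside $W$. The algorithm is deterministic and takes $2^{\poly(1/\eta)}m^2$ time.
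\end{lemma}
\begin{proof}
Let $(S,\psi)$ be a generic piece of maximum profit. The empty piece will be one of our candidates, so assume $S\ne\emptyset$. We first describe $(S,\psi)$ by a few clusters, then find similar clusters, and finally place them.

\emph{Clustering the optimum.} This step is the usual regularity argument for bounded VC-dimension; see~\cite{LS}. For $u,v\in S$, let $J(u,v)=1$ if $\psi(v)\in B_u$, and $J(u,v)=0$ otherwise. Each row of $J$ has at most $k+1$ ones. If $r_u$ is the radius of $B_u$, then $J(u,v)=1$ means
\[
\|\psi(v)\|^2-2\langle\psi(u),\psi(v)\rangle+\bigl(\|\psi(u)\|^2-r_u^2\bigr)\le0 .
\]
So the rows, and likewise the columns, are cut out of a set of points in $\R^{d+1}$ by halfspaces. Both families have VC-dimension at most $d+2$.

Group the rows around a maximal family of rows with pairwise differences larger than $\eta m/2$, do the same for the columns, and take the common refinement. By (a), this partitions $S$ into $\poly(1/\eta)$ classes. Within a class, any two rows differ in at most $\eta m$ places, and so do any two columns. Subdividing further, we get nonempty classes $Y_1,\dots,Y_s$ of size at most $\lceil\eta m\rceil$, with $s\le\poly(1/\eta)$. The algorithm tries all possible values of $s$.

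Choose $w_a\in Y_a$ uniformly and independently for $a\in[s]$. Call $(u,v)\in Y_a\times Y_b$ a \emph{mismatch} if $J(u,v)\ne J(w_a,w_b)$. The diagonal of $J$ consists of ones, so there are at most $m(\lceil\eta m\rceil-1)\le\eta m^2$ mismatches with $a=b$. A mismatch with $a\ne b$ satisfies
\[
J(u,v)\ne J(w_a,v)\qquad\text{or}\qquad J(w_a,v)\ne J(w_a,w_b).
\]
For each $u$, the first alternative holds for at most $\eta m$ vertices $v$. Now fix $v$ and $w_b$. Since $w_a$ is uniform in $Y_a$, the expected number of $u\notin Y_b$ satisfying the second alternative is at most the number of places where columns $v$ and $w_b$ differ. That is at most $\eta m$. We can therefore fix representatives with at most $3\eta m^2$ mismatches.

Let $\Gamma=\{(a,b):J(w_a,w_b)=1\}$. A \emph{labeling} is a tuple $X=(X_1,\dots,X_s)$ of disjoint subsets of $W$, and its price is that of their union. With $e(X_a,X_b)$ denoting the number of edges from $X_a$ to $X_b$, define
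\[
\score(X)=\sum_{(a,b)\in\Gamma}e(X_a,X_b)-\sum_a|X_a|\Bigl(\sum_{b:(a,b)\in\Gamma}|X_b|-k-1\Bigr)_+ .
\]
For $X=Y$, each preserved edge missing from the first sum is a mismatch with $J(u,v)=1$. The second sum is at most the number of mismatches with $J(u,v)=0$. Hence
\begin{equation}\label{eq-score1}
\score(Y)\ge\val(S,\psi)-3\eta m^2 .
\end{equation}

\emph{Finding a similar labeling.} Apply (b) to the adjacency matrix of $W$ with $\theta=\eta/s^2$; we may assume $r\ge1$. The sets $U_i,U_i'$ divide $W$ into at most $4^r$ atoms. Sort each atom by increasing price and cut it into consecutive \emph{chunks} of $\kappa=1+\lfloor\theta m/(r4^r)\rfloor$ vertices, ignoring the remainder. There are at most $r4^r/\theta$ chunks.

The \emph{signature} of a labeling lists all the numbers $|X_a|$, $|X_a\cap U_i|$ and $|X_a\cap U_i'|$. Labelings whose sets are unions of chunks have at most $(1+r4^r/\theta)^{s(2r+1)}=2^{\poly(1/\eta)}$ signatures. Signature and price are additive over chunks. So a dynamic program that handles one chunk at a time lists a cheapest such labeling for every attainable signature.

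Round $Y$ as follows. In each atom $Z$, give label $a$ to $\lfloor|Y_a\cap Z|/\kappa\rfloor$ chunks, using the cheapest chunks of $Z$. The price does not increase. Each entry of the signature drops by an amount between $0$ and $(\kappa-1)4^r\le\theta m/r$. Let $X$ be the listed labeling with the resulting signature. Its price is at most $\pi(S)$, and (b) gives
\[
|e(X_a,X_b)-e(Y_a,Y_b)|\le2\theta m^2+r\cdot2m\cdot\theta m/r=4\theta m^2 .
\]
Also $|X_a|\le|Y_a|$ for all $a$, so the second sum in the score does not increase. Thus
\begin{equation}\label{eq-score2}
\score(X)\ge\score(Y)-4\eta m^2 .
\end{equation}

\emph{Placing the clusters.} For every linear order on the unordered pairs from $[s]$, use (c) and scaling to find distinct points $z_1,\dots,z_s\in\mathbb Z^d$ whose distances strictly follow this order, if there are any. Number the vertices of $W$ from $0$. Let $t_u\le2m^2$ be obtained by writing the number of $u$ in binary and reading it in ternary. The $t_u$ are distinct and contain no three-term arithmetic progression.

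For each configuration $z$ and each listed labeling $X$, form the candidate piece that maps $u\in X_a$ to
\[
z_a+(\mu t_u,0,\dots,0),\qquad \mu=\frac1{100m^2(1+\max_b\|z_b\|_1)} .
\]
Compute the profit of each candidate in $O(m^2)$ operations by linear-time selection, and return the best. All coordinates have $2^{\poly(1/\eta)}+O(\log m)$ bits, so the time is as claimed.

In a candidate, the offsets change each squared distance by less than $\frac12$. So a vertex $u\in X_a$ sees the clusters in the order of their distances from $z_a$. If two vertices $v\ne v'$ of one cluster were equidistant from $u$, the first coordinate of $u$ would be the mean of theirs. By integrality this forces $2t_u=t_v+t_{v'}$, which is impossible. Hence the distances from $u$ are all distinct.

Take the labeling $X$ of~\eqref{eq-score2} and the configuration with the same distance order as $\psi(w_1),\dots,\psi(w_s)$. For $u\in X_a$, the set $N_a=\bigcup_{b:(a,b)\in\Gamma}X_b$ consists of $u$ and the $|N_a|-1$ vertices nearest to $u$. All but at most $(|N_a|-k-1)_+$ edges from $u$ into $N_a$ are therefore preserved. This candidate has value at least $\score(X)$ and price at most $\pi(S)$. Together with~\eqref{eq-score1} and~\eqref{eq-score2}, this proves the lemma.
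\end{proof}

\subsection{Locating profitable pieces}\label{sec-windows}

We next define the sets to which Lemma~\ref{lem-dense} will be applied. Put
\[
c=\frac\lambda M,\qquad \beta=\frac{c^2\lambda}2,\qquad t=\Bigl\lceil\frac2c\ln\frac4c\Bigr\rceil,\qquad K=\frac{16MD}{\lambda^2},\qquad\rho=\frac{\lambda^2}{4M},
\]
\[
\Lambda=\bigl\lceil D(1+D/\beta)^{t+1}\bigr\rceil,\qquad Q=\lceil2\Lambda K/\beta\rceil,\qquad q=\lceil4QM/\Lambda\rceil .
\]
The numbers $\Lambda$ and $Q$ are $2^{\poly(1/\varepsilon)}$. The others, and their inverses, are at most $\poly(1/\varepsilon)$. Fix a prime $P\in[\Lambda k,2\Lambda k]$.

Let $N(v)$ be the set of neighbors of $v$ in $G'$, ignoring directions. The \emph{region} $R(v)$ is obtained from $N(v)$ in $t+1$ rounds. Each round adds all vertices that have at least $\beta k$ neighbors in the current set. A round multiplies the size by at most $1+D/\beta$, so $|R(v)|\le\Lambda k\le P$.

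A \emph{seed} is a triple $(v,x,y)\in V\times\mathbb Z_P\times\mathbb Z_P$. Number the vertices of $R(v)$ from $0$, and let $L$ contain the vertex numbered $i$ when $(x+iy)\bmod P<Q$. If $|L|\le4Q$, the \emph{windows} of the seed are the sets $\bigcup_{u\in L'}N(u)$ with $L'\subseteq L$ and $|L'|\le q$. Otherwise the seed has no windows. Each window has at most $qDk$ vertices. The windows of one seed, with their induced subgraphs, can be listed in $2^{\poly(1/\varepsilon)}k^2$ time by scanning adjacency lists.

\begin{lemma}\label{lem-window}
Let $\pi:V\to[0,Dk]$ satisfy $\pi(V)\le|H|-3\lambda kn$. Then at least a $\rho$ fraction of the seeds have a window that contains a piece of profit at least $\frac34\lambda^2k^2$ in which every vertex has price less than $Dk$.
\end{lemma}
\begin{proof}
For $X\subseteq V$, let $g(X)$ be the number of edges of $H$ inside $X$, minus $\pi(X)$. The restriction of $\phi^*$ to $X$ has profit at least $g(X)$. Call $X$ \emph{rich} if
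\[
g(X)>\lambda k|X|+c|X|^2 .
\]
Summing over the parts $S$ of the fixed partition gives $\sum_S(g(S)-2\lambda k|S|)\ge\lambda kn$. Each term is at most $Mk^2$, so at least $\lambda n/(Mk)$ terms are positive. Since $c|S|^2\le\lambda k|S|$, the corresponding parts are rich. In each of them choose an inclusion-minimal rich subset.

Let $C$ be one of these subsets, and let $m=|C|\le Mk$. From $m(m-1)\ge g(C)>\lambda km$ we get $m-1>\lambda k$ and $g(C)>\lambda^2k^2$. Every vertex of $C$ has price less than $Dk$, since otherwise removing it would leave a rich set.

Minimality also makes every cut of $C$ dense. If $C$ is split into nonempty sets $X$ and $Y$, neither is rich. The number of edges of $H$ between them is thus $g(C)-g(X)-g(Y)>2c|X||Y|$. A pair of vertices carries at most two edges, so
\begin{equation}\label{eq-cut}
\text{more than $c|X||Y|$ pairs in $X\times Y$ are adjacent in $G'$.}
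\end{equation}
In particular, each vertex of $C$ has more than $c(m-1)>c\lambda k\ge\beta k$ neighbors in $C$.

We claim that $C\subseteq R(v)$ for every $v\in C$. At the start of a round, let $X$ be the part of $C$ already reached, and let $Y=C\setminus X$. Then $|X|>c\lambda k$. By~\eqref{eq-cut}, at least a $c/2$ fraction of the vertices of $Y$ have at least $c|X|/2>\beta k$ neighbors in $X$, and these are added. After $t$ rounds we have $|Y|\le(1-c/2)^tm\le cm/4$. Each vertex still in $Y$ then has more than $c(m-1)-cm/4\ge cm/4\ge\beta k$ neighbors in $X$, where we used $m\ge2$ and $c\le\frac12$. The last round adds all of them, which proves the claim.

Fix $v\in C$ and choose $x,y$ uniformly. The vertices of $R(v)$ enter $L$ pairwise independently, each with probability $p=\min\{1,Q/P\}$. Thus $\mathbf E|L|\le Q$ and $\mathbf E|L\cap C|\le QM/\Lambda\le q/4$. Either $p=1$ or $p\beta k\ge K$. So by Chebyshev's inequality, a given vertex of $C$ has no neighbor in $L\cap C$ with probability at most $1/K$. By three applications of Markov's inequality, the following hold together with probability at least $\frac14$: we have $|L|\le4Q$ and $|L\cap C|\le q$, and at most $4m/K$ vertices of $C$ have no neighbor in $L\cap C$.

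In that event $W=\bigcup_{u\in L\cap C}N(u)$ is a window, and
\[
g(C\cap W)\ge g(C)-Dk\cdot\frac{4Mk}K\ge\frac34\lambda^2k^2 .
\]
Finally, the chosen sets $C$ are disjoint and contain at least $\frac{\lambda n}{Mk}\cdot\lambda k=4\rho n$ vertices $v$ in total.
\end{proof}

\subsection{Packing the pieces and computing the realization}\label{sec-pack}

Let $T=D/\lambda^2$ and $T'=(1+\lambda)T$; both are integers. We maintain a multiset $\mathcal F$ of pieces, initially empty. The \emph{load} $\ell(v)$ is the number of pieces of $\mathcal F$ that contain $v$. The current price of $v$ is
\[
\pi(v)=\pr(\ell(v)),\qquad\text{where }\pr(j)=\lambda k\,(j-T)_+ .
\]
Note that $\pr(T')=Dk$. Algorithm~\ref{alg} processes one seed, and it never raises a load above $T'$.

\begin{algorithm}[ht]
\caption{\textsc{Process}$(v,x,y)$}\label{alg}
\begin{algorithmic}[1]
\For{every window $W$ of $(v,x,y)$}
\State apply Lemma~\ref{lem-dense} to $\{u\in W:\pi(u)<Dk\}$ with $\eta=\lambda^2/(28q^2D^2)$
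\EndFor
\If{some piece found has profit at least $\frac12\lambda^2k^2$}
\State insert one such piece into $\mathcal F$
\EndIf
\While{some $(S,\psi)\in\mathcal F$ has $\val(S,\psi)<\sum_{u\in S}\pr(\ell(u)-1)$}
\State delete it from $\mathcal F$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem-pack}
One can compute a multiset of pieces with all loads at most $T'$ and total value at least $T(\alpha-7\lambda)kn$. This takes $2^{\poly(1/\varepsilon)}kn$ time with success probability at least $\frac34$, or $2^{\poly(1/\varepsilon)}k^4n$ time deterministically.
\end{lemma}
\begin{proof}
Let $\val(\mathcal F)$ be the total value, and consider the potential
\[
\Phi=\val(\mathcal F)-\sum_{v\in V}\ \sum_{j=0}^{\ell(v)-1}\pr(j).
\]
An insertion raises $\Phi$ by the profit of the inserted piece, and a deletion also raises $\Phi$. Since $\Phi\le\val(\mathcal F)\le T'kn$, there are at most $I=2T'n/(\lambda^2k)$ insertions, and hence at most $I$ deletions. We store the sum in line~5 with each piece and update these sums in $O(T'qDk)$ time per insertion or deletion. This bookkeeping costs $\poly(1/\varepsilon)n$ in total. Apart from it, a seed takes $2^{\poly(1/\varepsilon)}k^2$ time.

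Between two seeds no piece qualifies for deletion, so $\val(\mathcal F)\ge\sum_v\ell(v)\pr(\ell(v)-1)$. The inner sum in $\Phi$ has at most $(\ell(v)-T)_+$ nonzero terms, each at most $\pr(\ell(v)-1)$. Therefore
\[
\Phi\ge T\sum_v\pr(\ell(v)-1)\ge T\bigl(\pi(V)-\lambda kn\bigr).
\]
Call the state between two seeds \emph{saturated} if $\pi(V)>|H|-4\lambda kn$. As $\Phi$ never decreases, one saturated state guarantees that the final value is at least $T(|H|-5\lambda kn)$. By~\eqref{eq-H}, it remains only to make sure that such a state occurs. The algorithm need not recognize it.

The error in line~2 is at most $7\eta(qDk)^2=\frac14\lambda^2k^2$. So each seed with the property in Lemma~\ref{lem-window} causes an insertion.

The randomized algorithm processes $\lceil4I/\rho\rceil=\poly(1/\varepsilon)\,n/k$ independent uniform seeds. Before the first saturated state, each seed causes an insertion with conditional probability at least $\rho$. The expected number of seeds processed before that state is therefore at most $I/\rho$. By Markov's inequality, a saturated state occurs with probability at least $\frac34$.

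The deterministic algorithm makes repeated passes over all $nP^2$ seeds. We show that a pass starting in an unsaturated state makes at least $\rho n/(qDk)$ insertions. We may assume that it makes at most $n/(qDk)$. Let $\bar\pi(v)$ be the highest price of $v$ during the pass. An insertion raises at most $qDk$ prices, each by at most $\lambda k$, so $\bar\pi(V)\le|H|-3\lambda kn$. Apply Lemma~\ref{lem-window} to $\bar\pi$. The actual prices never exceed $\bar\pi$, so at least $\rho nP^2\ge\rho n/(qDk)$ seeds cause an insertion, as required.

Consequently one of the first $\lfloor IqDk/(\rho n)\rfloor+1=\poly(1/\varepsilon)$ passes starts in a saturated state. Each pass takes $2^{\poly(1/\varepsilon)}k^4n$ time.
\end{proof}

Rounding the packing gives our main theorem.

\begin{theorem}\label{thm-main}
Fix $d\ge1$. Let $G$ be a $k$-regular directed graph on $n$ vertices, with $k$ arbitrary, and let $\alpha=\opt_d(G)$. Given $G$ and $\varepsilon\in(0,\frac12]$, one can compute an $\bigl(\frac\alpha{2-\alpha}-\varepsilon\bigr)$-approximate $k$NN-realization of $G$ in $\R^d$
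\begin{itemize}
\item in $2^{\poly(1/\varepsilon)}kn$ time, with probability at least $\frac34$, or
\item in $2^{\poly(1/\varepsilon)}k^4n$ time, deterministically.
\end{itemize}
In particular, the deterministic algorithm either returns a $(1-\varepsilon)$-approximate $k$NN-realization or correctly reports that $G$ is not $k$NN-realizable in $\R^d$.
\end{theorem}
\begin{proof}
Take $\mathcal F$ from Lemma~\ref{lem-pack}. Give each piece an independent uniform priority in $\{1,\dots,2T'^2/\lambda\}$. Assign each vertex to a piece of smallest priority that contains it, and let uncovered vertices form singleton pieces. Restrict every piece to its assigned vertices, and translate the results far apart.

For an edge $e$ of $G'$, let $y_e$ be the number of pieces of $\mathcal F$ that preserve $e$. Put $y_e=0$ for the other edges of $G$. At most $2T'-y_e$ pieces contain an endpoint of $e$. Call $e$ \emph{safe} if these pieces have distinct priorities and the smallest belongs to a piece that preserves $e$. The final map preserves every safe edge. The priorities in question are distinct with probability at least $1-\lambda$, so by symmetry
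\[
\Pr[e\text{ is safe}]\ge(1-\lambda)f(y_e/T'),\qquad\text{where }f(x)=\frac x{2-x}.
\]
The average of $y_e/T'$ over the $kn$ edges is nonnegative and at least $(\alpha-7\lambda)/(1+\lambda)$, so it is at least $\alpha-8\lambda$. On $[0,1]$ the function $f$ is increasing, convex and $2$-Lipschitz. By Jensen's inequality, the expected fraction of safe edges is at least $f(\alpha)-17\lambda\ge f(\alpha)-\varepsilon$.

Whether an edge is safe depends on at most $2T'$ priorities. Its conditional probabilities can thus be computed by enumeration in $2^{\poly(1/\varepsilon)}$ time. The method of conditional expectations finds priorities that achieve at least the expectation, in $2^{\poly(1/\varepsilon)}kn$ deterministic time.

For the last statement, note that $f(1)=1$. So if fewer than $(1-\varepsilon)kn$ edges are safe, then $\alpha<1$.
\end{proof}

\section{Hardness of approximate $k$NN-realization}

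We now show that the factor $\frac12$ implied by Theorem~\ref{thm-main} cannot be improved in any fixed dimension. The hard graphs are unions of nearly disjoint cliques. By Lemma~\ref{lem-split}, an embedding must in effect commit each vertex to one of its cliques, and this turns the problem into one about coverage.

An instance of \emph{Label Cover} is a bipartite graph on $A\cup B$ with a map $f_{ab}:\Sigma\to\Sigma'$ for each edge $ab$. A labeling of $A$ by $\Sigma$ and of $B$ by $\Sigma'$ satisfies $ab$ if $f_{ab}$ sends the label of $a$ to the label of $b$.

\begin{theorem}[\cite{ALMSS,Raz}; see \cite{Feige} for regularity]\label{thm-LC}
For every $\zeta>0$ there are fixed alphabets $\Sigma,\Sigma'$ and integers $d_A,d_B$ for which the following is NP-hard. Given an instance with all degrees $d_A$ in $A$ and $d_B$ in $B$, decide whether some labeling satisfies all edges or every labeling satisfies at most a $\zeta$ fraction.
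\end{theorem}

Apart from the bound on intersections, the next lemma is the coverage hardness of Feige~\cite{Feige} in the form used in~\cite{FLT}. We include a proof because we need $r$ to be independent of $p$. Set cover with small intersections was studied in~\cite{KAR}.

\begin{lemma}\label{lem-cover}
For every $\xi\in(0,1)$ there is an integer $r\ge2$ such that, for every integer $p\ge1$, there is an integer $z\ge p$ with the following property. Consider families of $z$-element subsets of a universe of size $N=tz$, in which each element lies in at most $r$ sets and any two sets share at most $z/p$ elements. It is NP-hard to distinguish these two cases.
\begin{description}
\item[Yes:] Some $t$ sets partition the universe.
\item[No:] For all $y\ge0$, any $yt$ sets cover at most $(1-e^{-y}+\xi)N$ elements.
\end{description}
\end{lemma}
\begin{proof}
Let $y_0=1+\ln(1/\xi)$. Choose an integer $h\ge2$ with $(1-1/h)^{hy}\ge e^{-y}-\xi/3$ for all $y\in[0,y_0]$. Put $L=3hy_0/\xi$, and apply Theorem~\ref{thm-LC} with $\zeta=\xi/(3h^2L^2)$.

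We first ignore intersections. The elements are the tuples $(b,a_1,\dots,a_h,x)$, where $b\in B$, the $a_j$ are neighbors of $b$ (not necessarily distinct), and $x:\Sigma'\to[h]$. For $a\in A$ and $\sigma\in\Sigma$, the set $Q_{a,\sigma}$ contains this element if $a_j=a$ for $j=x(f_{ab}(\sigma))$. Each element lies in at most $r=h|\Sigma|$ sets. Each set has size $z_0=d_Ad_B^{h-1}h^{|\Sigma'|}$, and there are $|A|z_0$ elements.

Suppose a labeling $\sigma(\cdot)$ satisfies all edges. Then $(b,a_1,\dots,a_h,x)$ lies in $Q_{a_j,\sigma(a_j)}$ for $j=x(\sigma(b))$. The $|A|$ sets $Q_{a,\sigma(a)}$ thus cover the universe, and by counting they partition it.

Now suppose that no labeling satisfies more than a $\zeta$ fraction, and choose $y|A|$ sets. The desired bound is trivial for $y>y_0$, so let $y\le y_0$. Let $\Sigma_a$ be the set of $\sigma$ for which $Q_{a,\sigma}$ is chosen. In a random element each $a_j$ is uniform in $A$. So the probability that some $|\Sigma_{a_j}|$ exceeds $L$ is at most $hy/L\le\xi/3$.

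For $i\ne j$, let $\theta$ be the probability that $\Sigma_{a_i}$ and $\Sigma_{a_j}$ both have size at most $L$ and their images under $f_{a_ib}$ and $f_{a_jb}$ intersect. Label each $a$ by a random member of $\Sigma_a$, or arbitrarily if $\Sigma_a$ is empty. Label each $b$ by the image of the label of a random neighbor. In expectation this satisfies at least a $\theta/L^2$ fraction of the edges, so $\theta\le L^2\zeta$.

Hence, except with probability $2\xi/3$, the $h$ images $f_{a_jb}(\Sigma_{a_j})$ are pairwise disjoint. When they are, a random $x$ gives an uncovered element with probability at least $(1-1/h)^{\sum_j|\Sigma_{a_j}|}$. By Jensen's inequality, the uncovered fraction is at least $(1-1/h)^{hy}-2\xi/3\ge e^{-y}-\xi$.

To make intersections small, replace each element $u$ by the pairs $(u,w)$ with $w\in[p]^r$, and each set $Q$ by copies $Q^1,\dots,Q^p$. If $Q$ is the $i$th set containing $u$, put $(u,w)$ into $Q^{w_i}$. Now $z=z_0p^{r-1}$ and $t=p|A|$. Copies of one set are disjoint, and copies of different sets share at most $z_0p^{r-2}=z/p$ elements. In the Yes case, the copies of the old partition form a new one.

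In the No case, choose $yt$ copies. For each $Q$ pick an independent uniform $j\in[p]$, and keep $Q$ if $Q^j$ is chosen. We keep $y|A|$ sets in expectation. The probability that they cover $u$ equals the fraction of the pairs $(u,w)$ covered by the chosen copies. Since $1-e^{-y}+\xi$ is concave in $y$, the bound carries over.
\end{proof}

\begin{theorem}\label{thm-hard}
For every $d\ge1$ and $\gamma>0$ there are constants $k$ and $\alpha\in(0,1)$ such that it is NP-hard to distinguish $k$-regular directed graphs with $\opt_d(G)\ge\alpha$ from those with $\opt_d(G)\le(\frac12+\gamma)\alpha$.
\end{theorem}
\begin{proof}
Take a small $\xi>0$ and the corresponding $r$ from Lemma~\ref{lem-cover}. Take $M$ from Lemma~\ref{lem-split} for $\lambda=\xi/r$; it does not depend on $k$. Put $p=\lceil r^4M/\xi^2\rceil$, obtain $z$, and let $k=rz$. We may assume that $N$ is large compared with all these constants.

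The vertices of $G$ are the $N$ elements and $k+1$ dummy vertices. The dummies form a complete directed graph. Each element has an edge to every other element that shares a set with it, and to as many dummies as it needs to reach out-degree $k$.

In the Yes case, make each set of the partition a piece. Since $z\le k$, all edges inside these pieces are preserved. There are $N(z-1)$ of them, so $\opt_d(G)\ge\alpha$, where $\alpha=(1-\xi)^2/r$.

In the No case, fix any map and its partition from Lemma~\ref{lem-split}. At most $\lambda kn\le2\xi zN$ preserved edges join different parts. At most $(k+1)(\tau+1)k\le\xi zN$ preserved edges touch a dummy. The number of other preserved edges is at most $\sum_{S,Q}|S\cap Q|^2$, where $S$ ranges over the parts and $Q$ over the sets.

Call $Q$ \emph{heavy} for $S$ if $|S\cap Q|>\xi z/r$. Since $\sum_Q|S\cap Q|\le rMk$, at most $r^3M/\xi$ sets are heavy for $S$. Assign each element of $S$ that lies in a heavy set to one such set, and let $n_{S,Q}$ be the number assigned to $Q$. A heavy set loses at most $(r^3M/\xi)(z/p)\le\xi z/r$ elements to other heavy sets. Thus $0\le|S\cap Q|-n_{S,Q}\le\xi z/r$ for every $Q$, heavy or not. With $w_Q=\frac1z\sum_Sn_{S,Q}\in[0,1]$ and $\Psi=\frac1t\sum_Qw_Q^2$, we get
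\[
\sum_{S,Q}|S\cap Q|^2\le\sum_{S,Q}n_{S,Q}^2+\frac{2\xi z}r\sum_{S,Q}|S\cap Q|\le(\Psi+2\xi)zN .
\]

It remains to bound $\Psi$. For $\theta\in(0,1)$, let $y(\theta)t$ be the number of sets with $w_Q>\theta$. No element is assigned twice, so the No condition gives
\[
\frac1t\sum_{Q:\,w_Q>\theta}w_Q\le1-e^{-y(\theta)}+\xi\le\theta y(\theta)+(1-\theta+\theta\ln\theta)+\xi .
\]
The second step bounds $1-e^{-y}$ by its tangent of slope $\theta$. Integrating over $\theta\in(0,1)$ yields $\Psi\le\Psi/2+\frac14+\xi$, that is, $\Psi\le\frac12+2\xi$.

In total at most $(\frac12+7\xi)zN$ edges are preserved, so $\opt_d(G)\le(\frac12+7\xi)/r$. For small $\xi$ this is at most $(\frac12+\gamma)\alpha$.
\end{proof}

\section{$k$NN-Realization in $\R^1$}

On the line, the order of the points can already be found in linear time.

\begin{theorem}[{\cite[Section 3]{SSX}}]\label{thm-order}
Given a $k$-regular directed graph $G$, in $O(kn)$ time one can either determine that it is not $k$NN-realizable in $\R^1$, or find an ordering $v_1,\dots,v_n$ and indices $p_1\le\dots\le p_n$ in $[n-k]$ with $p_i\le i\le p_i+k$ and $\out[v_i]=\{v_{p_i},\dots,v_{p_i+k}\}$ for all $i$.
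\end{theorem}

It remains to find coordinates $x_1<\dots<x_n$. As in Tutte's barycentric method~\cite{Tutte}, we make every point a weighted average of others. Put $x_0=0$ and $x_{n+1}=1$, and consider the midpoints $m_j=(x_j+x_{j+k+1})/2$ for $0\le j\le n-k$. Group the indices $i$ by the value of $p_i$. If $i$ is the $j$th index in a group of size $c$, put $t_i=j/(c+1)$. Our system is
\begin{equation}\label{eq-line}
x_i=(1-t_i)\,m_{p_i-1}+t_i\,m_{p_i}\qquad(i\in[n]).
\end{equation}

\begin{lemma}\label{lem-line}
System~\eqref{eq-line} has a unique solution, and $v_i\mapsto x_i$ is a $k$NN-realization of $G$.
\end{lemma}
\begin{proof}
The coefficients in~\eqref{eq-line} define a Markov chain on $\{0,\dots,n+1\}$ with absorbing states $0$ and $n+1$. From $i\in[n]$ it moves with positive probability to $p_i-1<i$, and also to $p_i+k+1>i$. So both ends are reachable from $i$, and absorption is certain. The unique solution $x_i$ is the probability of absorption at $n+1$ when starting from $i$, and $0<x_i<1$.

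Extend $j\mapsto m_j$ to a piecewise linear function $m(\cdot)$. The right side of~\eqref{eq-line} is $m(s_i)$, where $s_i=p_i-1+t_i$ is strictly increasing in $i$. Hence the update $x_i\gets m(s_i)$, applied to all $i$ at once, takes nondecreasing vectors to nondecreasing vectors. Its iterates from $(0,\dots,0,1)$ converge to the solution, which is therefore nondecreasing.

Suppose $x_i=x_{i+1}$, with $i$ as small as possible. Then $1\le i<n$, and $m(\cdot)$ is constant on $[s_i,s_{i+1}]$. Since $s_i$ lies strictly between $p_i-1$ and $p_i$, we get $m_{p_i-1}=m_{p_i}$. By monotonicity this forces $x_{p_i-1}=x_{p_i}$, contradicting the choice of $i$. So the $x_i$ increase strictly, and so do the $m_j$.

Now~\eqref{eq-line} gives $m_{p_i-1}<x_i<m_{p_i}$, that is,
\[
x_{p_i+k}-x_i<x_i-x_{p_i-1}\qquad\text{and}\qquad x_i-x_{p_i}<x_{p_i+k+1}-x_i .
\]
Thus each of $x_{p_i},\dots,x_{p_i+k}$ is closer to $x_i$ than every other point is.
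\end{proof}

Long coordinates cannot be avoided.

\begin{observation}\label{obs-spread}
For $2\le k\le n/2$, there is a graph that is $k$NN-realizable in $\R^1$ and in all of whose realizations the largest distance is $2^{\Omega(n)}$ times the smallest.
\end{observation}
\begin{proof}
Take $p_i=\min\{i,n-k\}$. This graph is realizable by Lemma~\ref{lem-line}. In any realization, $\out[v_1],\dots,\out[v_{n-k}]$ are distinct blocks of $k+1$ consecutive points, and each is a shift of the previous one by one position. All shifts must go in the same direction. After a reflection, $\out[v_i]$ therefore occupies positions $i,\dots,i+k$, and $v_i$ is in position $i$ for $i<n-k$.

Let $\Delta_i$ be the gap between positions $i$ and $i+1$. For $1<i<n-k$, position $i+2$ holds an out-neighbor of $v_i$ and position $i-1$ does not. So $\Delta_{i-1}>\Delta_i+\Delta_{i+1}$, and the gaps grow exponentially toward the left.
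\end{proof}

Let $\omega>2$ be a constant such that two $m\times m$ matrices can be multiplied with $O(m^\omega)$ arithmetic operations.

\begin{theorem}\label{thm-line}
If a $k$-regular directed graph on $n$ vertices is $k$NN-realizable in $\R^1$, a realization can be computed with $O(\min\{k^{\omega-1}n,n^2\})$ arithmetic operations. Up to scaling, its coordinates are integers of $O(n)$ bits. This length is optimal in the worst case for $2\le k\le n/2$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm-order} and solve~\eqref{eq-line}. The matrix of the system is $\mathrm{Id}-\Pi$, where $\Pi\ge0$ has spectral radius less than $1$. So all its principal submatrices are nonsingular. It has $O(n)$ nonzero entries, all within distance $k+1$ of the diagonal, and is therefore block tridiagonal with blocks of order at most $k+1$.

Block elimination uses $O(n/k)$ products and inversions of blocks, each of which costs $O(k^\omega)$ operations~\cite{BH}. Alternatively, the conjugate gradient method in exact arithmetic solves the normal equations in at most $n$ iterations~\cite{HS}, each of which costs $O(n)$ operations.

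For the length, consider a group of size $c$. The right side of~\eqref{eq-line} is affine in $i$ within the group. So all equations after the first two can be replaced by $x_i-2x_{i-1}+x_{i-2}=0$. After multiplication by $2(c+1)$, each of the first two has integer coefficients whose absolute values, including the constant term, sum to at most $4(c+1)$. Every determinant in Cramer's rule is thus an integer of absolute value at most $\prod16(c+1)^24^c=2^{O(n)}$, where the product is over the groups. Observation~\ref{obs-spread} gives the matching lower bound.
\end{proof}

\section{Concluding remarks and extensions}

Approximate $k$NN-realization of realizable graphs takes randomized linear time for every $k$, and for arbitrary graphs the approximation threshold is $\frac12$, up to an arbitrarily small additive error. The proofs give two further statements. First, if $k\ge\gamma n$, then Lemma~\ref{lem-dense}, whose proof uses no degree bound, can be applied to all of $G$ with zero prices. It attains $\opt_d(G)-\varepsilon$ in deterministic time $2^{\poly(1/(\gamma\varepsilon))}n^2$, so the factor $\frac12$ disappears for dense graphs. Second, pad the instances of Theorem~\ref{thm-hard} with disjoint complete directed graphs on $k+1$ vertices. This shows that, for some $c>0$ and every small fixed $\delta>0$, it is NP-hard to tell $\opt_d(G)\ge1-\delta$ from $\opt_d(G)\le1-(1+c)\delta$. An extra loss proportional to $\delta$ is thus unavoidable even for nearly realizable graphs.

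Three questions remain open. We have not shown that $\frac\alpha{2-\alpha}$ is the best guarantee for each individual $\alpha\in(0,1)$. Our deterministic algorithm in $\R^d$ takes linear time only for bounded $k$. On the line, our operation count is $O(kn)$ when $k=O(1)$ or $k=\Omega(n)$, but not in between.

\begin{thebibliography}{99}\small
\bibitem{ABH} P. Anderson, A. Bakshi, S. B. Hopkins. Additive approximation schemes for low-dimensional embeddings. arXiv:2509.09652, 2025.
\bibitem{ALMSS} S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM} 45, 1998.
\bibitem{ACL} D. Arvanitakis, V. Chatziafratis, Y. Luo. Provable accuracy collapse in embedding-based representations under dimensionality mismatch. arXiv:2605.03346, 2026.
\bibitem{Bansal} N. Bansal, U. Feige, R. Krauthgamer, K. Makarychev, V. Nagarajan, J. Naor, R. Schwartz. Min-max graph partitioning and small set expansion. \emph{SIAM J. Comput.} 43, 2014.
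\bibitem{BPR} S. Basu, R. Pollack, M.-F. Roy. On the combinatorial and algebraic complexity of quantifier elimination. \emph{J. ACM} 43, 1996.
\bibitem{BH} J. R. Bunch, J. E. Hopcroft. Triangular factorization and inversion by fast matrix multiplication. \emph{Math. Comp.} 28, 1974.
\bibitem{CI} V. Chatziafratis, P. Indyk. Dimension-accuracy tradeoffs in contrastive embeddings for triplets, terminals \& top-$k$ nearest neighbors. arXiv:2312.13490, 2023.
\bibitem{CW} M. Cucuringu, J. Woodworth. Point localization and density estimation from ordinal kNN graphs using synchronization. arXiv:1504.00722, 2015.
\bibitem{EW} P. Eades, S. Whitesides. The logic engine and the realization problem for nearest neighbor graphs. \emph{Theoret. Comput. Sci.} 169, 1996.
\bibitem{Fan} B. Fan, D. Ihara, N. Mohammadi, F. Sgherzi, A. Sidiropoulos, M. Valizadeh. Learning lines with ordinal constraints. \emph{APPROX/RANDOM}, 2020.
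\bibitem{Feige} U. Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM} 45, 1998.
\bibitem{FLT} U. Feige, L. Lov\'asz, P. Tetali. Approximating min sum set cover. \emph{Algorithmica} 40, 2004.
\bibitem{FLZ} J. Fox, L. M. Lov\'asz, Y. Zhao. A fast new algorithm for weak graph regularity. \emph{Combin. Probab. Comput.} 28, 2019. arXiv:1801.05037.
\bibitem{FK} A. Frieze, R. Kannan. Quick approximation to matrices and applications. \emph{Combinatorica} 19, 1999.
\bibitem{Haussler} D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A} 69, 1995.
\bibitem{HS} M. R. Hestenes, E. Stiefel. Methods of conjugate gradients for solving linear systems. \emph{J. Res. Nat. Bur. Standards} 49, 1952.
\bibitem{KT} J. Kleinberg, \'E. Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. \emph{J. ACM} 49, 2002.
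\bibitem{KAR} V. S. A. Kumar, S. Arya, H. Ramesh. Hardness of set cover with intersection 1. \emph{ICALP}, 2000.
\bibitem{Lovasz} L. Lov\'asz. Hyperfinite graphings and combinatorial optimization. arXiv:1709.03179, 2017.
\bibitem{LS} L. Lov\'asz, B. Szegedy. Regularity partitions and the topology of graphons. In \emph{An Irregular Mind}, Springer, 2010.
\bibitem{MTTV} G. L. Miller, S.-H. Teng, W. Thurston, S. A. Vavasis. Separators for sphere-packings and nearest neighbor graphs. \emph{J. ACM} 44, 1997.
\bibitem{Raz} R. Raz. A parallel repetition theorem. \emph{SIAM J. Comput.} 27, 1998.
\bibitem{SSX} T. Schibler, S. Suri, J. Xue. Embedding graphs as Euclidean $k$NN-graphs. \emph{SoCG}, LIPIcs 332, article 73, 2025. arXiv:2504.06503.
\bibitem{SBV} S. Snoeck, N. Bergam, N. Verma. Compressibility barriers to neighborhood-preserving data visualizations. arXiv:2508.07119, 2025.
\bibitem{TL} Y. Terada, U. von Luxburg. Local ordinal embedding. \emph{ICML}, 2014.
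\bibitem{Tutte} W. T. Tutte. How to draw a graph. \emph{Proc. London Math. Soc.} 13, 1963.
\end{thebibliography}

\end{document}
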